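\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.45cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dint}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Kol}{Kol}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title{\bfseries Random Convex Hulls\\ in Riemannian and Finsler Geometries}
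\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study the geodesic convex hull of $n$ independent random points, taken from the boundary or from the interior of a smooth convex body in an arbitrary Riemannian or Finsler manifold. For its volume we obtain exact expectation and variance asymptotics and a central limit theorem with a Berry--Esseen bound free of logarithmic factors. Earlier results require the geometry to be projective, which for Riemannian metrics means constant curvature. In every Riemannian manifold the leading constants turn out to be the Euclidean ones. In dimension at least three the expected volume of the inscribed hull has a second term of fixed sign, which vanishes for all bodies exactly when the curvature is constant. In Finsler manifolds already the leading constants change. The hulls need not be polytopes, and the proofs rest on a maximum principle showing that the influence of a point on the hull decays exponentially.

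\smallskip\noindent
\textbf{Keywords.} Central limit theorem, Finsler geometry, geodesic convex hull, maximum principle, random polytope, Riemannian geometry, variance asymptotics.

\smallskip\noindent
\textbf{MSC 2020.} Primary 52A22, 60D05; Secondary 52A55, 53C60, 60F05.
\end{abstract}

\section{Introduction and main results}

\subsection{Background}

The volume of the convex hull of many random points in a smooth convex body $K\subset\RR^d$ is well understood. For points from the interior of $K$, the asymptotics of its mean go back to R\'enyi and Sulanke \cite{RS} and B\'ar\'any \cite{Bar}. Central limit theorems are due to Reitzner \cite{Rei05} and Vu \cite{Vu}, variance asymptotics to Calka and Yukich \cite{CY}, and a Berry--Esseen bound without logarithms to Lachi\`eze-Rey, Schulte and Yukich \cite{LSY}. For points from the boundary, the mean was found in \cite{Rei02,SW}, the order of the variance in \cite{Rei03,RVW}, and a central limit theorem in \cite{Tha}.

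There has been a sustained effort to carry this theory over to curved spaces. Besau, Ludwig and Werner \cite{BLW} treated the mean for interior points in spherical, hyperbolic and Hilbert geometries, and Besau and Th\"ale \cite{BT} proved the corresponding central limit theorem. Our starting point is the paper of Besau, Rosen and Th\"ale \cite{BRT}. It proves asymptotic normality for boundary points in projective Riemannian and Finsler geometries, at the rate $n^{-1/2}(\log n)^{2\frac{d+1}{d-1}+1}$. All these works, like the recent \cite{ABW}, use a chart in which geodesics are straight. In such a chart the hull is a Euclidean polytope, and the geometry enters only through weight functions. By Beltrami's theorem, the only Riemannian metrics reached in this way are those of constant curvature.

In this article we remove the assumption that the geometry is projective. The obstacle is that little is known about the convex hull of a finite set in a general manifold. It is built by joining points by geodesics infinitely often, and already the hull of three points was singled out as a problem by Berger \cite{Ber}. Lytchak and Petrunin \cite{LP} showed that convex sets in generic manifolds are very different from polytopes; for instance, the hull of three points typically has interior points. There are no half-spaces, and so the caps, floating bodies and visibility regions of the earlier proofs are not available. As far as we know, even the asymptotics of the mean have not been determined for variable curvature in dimension $d\geq3$.

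We describe the hull by its depth below $\bd K$, a function which satisfies a second-order differential inequality. The key fact is that a convex combination of this function with a downward paraboloid again bounds a geodesically convex set. It follows that the influence of distant points is halved over each step of a fixed length (Proposition \ref{prop:decay}). This replaces the exact locality of Euclidean hulls.

The parabolic rescaling that we use comes from \cite{CSY,CY}. The description of Euclidean convex envelopes by differential inequalities comes from \cite{ALL,Obe}, and related ideas were applied to convex hull peeling in \cite{CS}.

\subsection{Random convex hulls in Riemannian geometries}\label{sec:riem}

Let $M$ be a smooth manifold of dimension $d\ge2$ with a Riemannian metric of class $C^2$, and put $m=d-1$. Let $K\subset M$ be a compact $d$-dimensional submanifold with non-empty $C^2$ boundary. Choose a $C^2$ function $z$ near $\bd K$ with $\mathrm dz\neq0$, which vanishes on $\bd K$ and is positive inside $K$. For $v\in T_y\bd K$ let $\gamma_v$ be the geodesic with initial velocity $v$, and set
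\begin{equation}\label{eq:k}
k_y(v)=-(z\circ\gamma_v)''(0).
\end{equation}
Then $k_y/|\mathrm dz|$ is the second fundamental form of $\bd K$. Its determinant is the Gauss--Kronecker curvature $\kappa(y)$.

\begin{definition}\label{def:body}
We call $K$ a \emph{convex body of class $C^2_+$} if the following hold.
\begin{enumerate}
\item For all $x,x'\in K$ there is exactly one geodesic $[0,1]\to K$ from $x$ to $x'$, and the lengths of these geodesics are bounded (as they are if the geodesics are shortest paths).
\item $k_y(v)>0$ for all $y\in\bd K$ and $v\ne0$.
\end{enumerate}
A subset of $K$ is \emph{convex} if, together with any $x$ and $x'$, it contains this geodesic. The \emph{hull} $[X]$ of $X\subset K$ is the smallest closed convex set containing $X$.
\end{definition}

Let $X_1,X_2,\ldots$ be independent points with law $\mu$. We treat two models at once and distinguish them by a parameter $q$.
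\begin{itemize}
\item In the \emph{inscribed model}, $\mu$ has a positive continuous density $\varsigma$ on $\bd K$, and $q=d-1$.
\item In the \emph{interior model}, $\mu$ has a positive continuous density $\varsigma$ on $K$, and $q=d+1$.
\end{itemize}
Let $\Phi$ be a finite measure on $K$ with a density $\phi$ that is positive and continuous near $\bd K$. For now, densities refer to the Riemannian volume and to the Riemannian surface measure $S$. We study the missed volume
\[
V_n=\Phi(K\setminus K_n),\qquad K_n=[X_1,\ldots,X_n].
\]
Throughout, $Z$ is a standard Gaussian variable and $d_{\Kol}(W,Z)=\sup_t|\PP(W\le t)-\PP(Z\le t)|$.

\begin{theorem}\label{thm:riem}
There are constants $a_{d,q},b_{d,q}>0$, depending only on $d$ and $q$, such that for every convex body $K$ of class $C^2_+$ in a Riemannian manifold,
\begin{align*}
\lim_{n\to\infty}n^{\frac2q}\,\EE V_n&=A:=a_{d,q}\int_{\bd K}\kappa^{\frac1q}\varsigma^{-\frac2q}\phi\dint S,\\
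\lim_{n\to\infty}n^{\frac{d+3}q}\Var V_n&=b_{d,q}\int_{\bd K}\kappa^{\frac{d+3-q}{2q}}\varsigma^{-\frac{d+3}q}\phi^2\dint S-\mathbf 1\{q=d-1\}\Big(\frac{2A}{d-1}\Big)^2 .
\end{align*}
The second limit is positive, and for all sufficiently large $n$,
\begin{equation}\label{eq:BE}
d_{\Kol}\Big(\frac{V_n-\EE V_n}{\sqrt{\Var V_n}},Z\Big)\le C\,n^{-\frac{d-1}{2q}},
\end{equation}
where $C$ does not depend on $n$. In the inscribed model this rate is $n^{-1/2}$.
\end{theorem}

\begin{remark}
Taking $M=\RR^d$ identifies $a_{d,q}$ with the constants in \cite{Bar,Rei02,SW}. In the interior model, call $X_i$ a vertex if it is not in the hull of the other points. The expected number of vertices is $n\,\EE\mu(K\setminus K_{n-1})$. For uniform points its growth is therefore governed by $\int_{\bd K}\kappa^{1/(d+1)}\dint S$, which in space forms is the floating area of \cite{BW}.
\end{remark}

The curvature tensor $R$ of $M$ does not occur in Theorem \ref{thm:riem}. It appears in the next term of the mean, and it can only increase the expected volume of the hull at that order.

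\begin{theorem}\label{thm:second}
Consider the inscribed model with $d\ge3$, and let the metric, $\bd K$, $\varsigma$ and $\phi$ be $C^\infty$. Then
\[
\EE V_n=A\,n^{-\frac2{d-1}}-A_1\,n^{-\frac3{d-1}}+o\big(n^{-\frac3{d-1}}\big)
\]
with a constant $A_1\ge0$. One has $A_1=0$ if and only if $R(v_1,v_2)v_3$ is tangent to $\bd K$ whenever $v_1,v_2,v_3$ are. In particular, a connected manifold $M$ has constant sectional curvature if and only if $A_1=0$ for all such bodies $K\subset M$.
\end{theorem}

The new term has the order of the standard deviation when $d=3$ and exceeds it when $d\ge4$. So the effect of curvature is not negligible on the scale of the central limit theorem.

\begin{example}
Both theorems apply to small geodesic balls in any smooth Riemannian manifold. They also apply to all geodesic balls in a Cartan--Hadamard manifold, such as complex hyperbolic space or the space of positive definite matrices with its invariant metric.
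\end{example}

\subsection{Random convex hulls in Finsler geometries}\label{sec:finsler}

Now let $M$ carry either a metric as above or a strongly convex Finsler metric that is $C^3$ off the zero section. It need not be reversible. Formula \eqref{eq:k}, Definition \ref{def:body} and the two models remain meaningful. The function $k_y$ is continuous and positively $2$-homogeneous, but it need not be a quadratic form. This leads to a new family of local limits.

\begin{definition}
Let $k:\RR^m\to\RR$ be continuous, positively $2$-homogeneous and positive off the origin. A continuous function $U$ on $\RR^m$ is \emph{$k$-convex} if $t\mapsto U(y+tv)+\frac12k(v)t^2$ is convex for all $y,v\in\RR^m$. For $\eta\subset\RR^m\times[0,\infty)$ let $U_\eta=U^k_\eta$ be the supremum of all $k$-convex $U$ with $U(y)\le z$ for every $(y,z)\in\eta$. For $z\ge0$ put
\[
\cD_z(\eta)=\int_{\RR^m}\big(U_\eta-U_{\eta\cup\{(0,z)\}}\big)\dint y .
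\]
\end{definition}

Let $\nu$ be the unit mass at $0$ in the inscribed model, and Lebesgue measure on $[0,\infty)$ in the interior model. Let $\eta$ be a Poisson process with intensity $\mathrm dy\otimes\nu$. For $s\in[0,1]$ we obtain $\eta^s$ by deleting each point of $\eta$ with probability $s$ and adding an independent Poisson process with $s$ times the intensity of $\eta$. Define
\[
a(k)=\EE\,U^k_\eta(0),\qquad b(k)=\int_0^1\!\!\int\EE\big[\cD_z(\eta)\cD_z(\eta^s)\big]\,\nu(\mathrm dz)\dint s .
\]
We shall see that both numbers are positive and finite.

Fix any measure $S$ on $\bd K$ with a positive continuous density. Identify $T_y\bd K$ linearly with $\RR^m$ in such a way that $S$ corresponds to Lebesgue measure. At points of $\bd K$, take the densities $\varsigma$ and $\phi$ with respect to $S$ for measures on $\bd K$, and with respect to $S\otimes\mathrm dz$ for measures on $K$. The following is our main result.

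\begin{theorem}\label{thm:main}
For every convex body $K$ of class $C^2_+$ in $M$, and in both models,
\begin{align}
\lim_{n\to\infty}n^{\frac2q}\,\EE V_n&=A:=\int_{\bd K}a(k_y)\,\varsigma^{-\frac2q}\phi\dint S,\label{eq:mean}\\
\lim_{n\to\infty}n^{\frac{d+3}q}\Var V_n&=\int_{\bd K}b(k_y)\,\varsigma^{-\frac{d+3}q}\phi^2\dint S-\mathbf 1\{q=d-1\}\Big(\frac{2A}{d-1}\Big)^2 .\label{eq:var}
\end{align}
The limit in \eqref{eq:var} is positive, and \eqref{eq:BE} holds for all sufficiently large $n$.
\end{theorem}

Any definition of volume, such as that of Busemann or of Holmes and Thompson, may be used for $\mu$ and $\Phi$. For projective metrics we recover the Riemannian, Finsler and weighted central limit theorems of \cite{BRT}, with a better rate and with the limiting variance.

In a general Finsler manifold the Euclidean formula for the mean becomes an inequality. Let $\kappa(k)$ be the largest determinant of a positive definite quadratic form $Q\le k$.

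\begin{theorem}\label{thm:ineq}
One has $a(k)\ge a_{d,q}\,\kappa(k)^{1/q}$, with equality if and only if $v\mapsto\min\{k(v),k(-v)\}$ is a quadratic form.
\end{theorem}

\begin{example}
Let $H$ be positively $2$-homogeneous and smooth on $\RR^d\setminus\{0\}$. For small $t$ the unit ball is a convex body for the Finsler metric given near it by $F(x,\xi)^2=|\xi|^2-t(1-|x|^2)H(\xi)$. With $z=(1-|x|^2)/2$, the Euler--Lagrange equation gives $k_y(v)=|v|^2+tH(v)$. For $d\ge3$, strict inequality thus occurs arbitrarily close to the Euclidean metric.
\end{example}

\section{Preliminaries}

We work in the setting of Section \ref{sec:finsler}. The letters $c,C$ denote positive constants that may change from line to line. They may depend on the metric, $K$, $\mu$, $\Phi$ and the order of a moment, but not on $n$. We write $B(y,r)$ for a closed coordinate ball and $\|\cdot\|_p$ for the $L^p$ norm of a random variable.

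\subsection{Geometric tools}

In a chart, geodesics solve $x''=G(x,x')$, where $G$ is locally Lipschitz and positively $2$-homogeneous in $x'$. By compactness and uniqueness, the geodesic in $K$ from $x$ to $x'$ and its initial velocity depend continuously on $(x,x')$. Hence $[X]$ is the closure of the union of the iterated geodesic joins of $X$, and $V_n$ is measurable. Since lengths are bounded, every point of $K$ lies on a geodesic in $K$ with both ends on $\bd K$.

\begin{lemma}\label{lem:fill}
For every compact $T\subset\inter K$ there is $\delta>0$ such that each convex set $E\subset K$ which comes within distance $\delta$ of every point of $\bd K$ contains $T$.
\end{lemma}

\begin{proof}
By the preceding remarks, $E$ is $\delta'$-dense in $K$, where $\delta'\to0$ as $\delta\to0$. Fix $x\in T$, a chart around $x$, and a regular simplex with centre $x$ and small edge length $r$. For small $\delta$ there are $x_0,\ldots,x_d\in E$ within $r^2$ of its vertices.

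Map the simplex continuously into $E$ as follows. Send the first vertex to $x_0$. Once the map is defined on the face spanned by the first $j$ vertices, send each segment from that face to the next vertex onto the corresponding geodesic ending at $x_j$. A geodesic between points at distance $O(r)$ is within $O(r^2)$ of the linearly parametrized segment. So the map is within $O(r^2)$ of the identity. By Brouwer's theorem its image contains $B(x,cr)$ if $r$ is small. Finitely many such balls cover $T$.
\end{proof}

Choose a smooth vector field near $\bd K$ that points strictly inwards. Its flow gives $C^2$ coordinates $(y,z)\in\bd K\times(-z_0,z_0)$ on a collar of $\bd K$, in which $K$ is given by $z\ge0$. From now on $z$ is this coordinate. We check in Section \ref{sec:limit} that the choice of $z$ does not affect Theorem \ref{thm:main}.

In a smooth chart $(y,x_d)$ in which the field is $\partial/\partial x_d$, the boundary is a graph $x_d=\tau(y)$ with $\tau\in C^2$, and $z=x_d-\tau(y)$. The geodesic equation becomes $(y'',z'')=\Gamma(y,z,y',z')$, where $\Gamma=(\Gamma^y,\Gamma^z)$ is continuous and
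\[
\Gamma^y=G^y,\qquad \Gamma^z=G^d-D\tau\cdot G^y-D^2\tau(y)(y',y').
\]
The last term involves neither $z$ nor $z'$. Fix finitely many such charts covering $\bd K$, each with a ball as $y$-domain and each extending to a larger ball. There are $\Lambda,c_0>0$ such that for $|v|=1$ and $|p|,|\tilde p|\le1$,
\begin{equation}\label{eq:Gamma}
\begin{gathered}
|\Gamma(y,z,\xi)|\le\Lambda|\xi|^2,\qquad \Gamma^z(y,0,v,0)=-k_y(v)\le-4c_0,\\
|\Gamma(y,z,v,p)-\Gamma(y,\tilde z,v,\tilde p)|\le\Lambda\big(|z-\tilde z|+|p-\tilde p|\big).
\end{gathered}
\end{equation}
Put $\eps=c_0/(10\Lambda)\le1/40$ and assume $z_0\le\eps$. Along a non-constant geodesic in the collar, $z'=0$ then implies $z''<0$. So a geodesic segment in the collar with both ends in $K$ lies in $K$.

Choose $r_0>0$ such that $2c_0r_0\le\eps$ and $(2+c_0)r_0^2<z_0$, and such that every $y\in\bd K$ has a chart containing $B(y,3mr_0)$. Fix $w_0\in(0,r_0^2]$ small enough for the next lemma, and let
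\[
T=K\setminus\{0\le z<w_0\}.
\]
A closed convex set $E$ with $T\subset E\subset K$ will be called \emph{full}. For $p,v\in\RR^m$ we write
\[
\cA(y,z,p;v)=\Gamma^z(y,z,v,p\cdot v)-p\cdot\Gamma^y(y,z,v,p\cdot v).
\]
This function is continuous, and $\cA(y,0,0;v)=-k_y(v)$.

\begin{lemma}\label{lem:graph}
In the collar, a full set $E$ has the form $\{z\ge u(y)\}$, where the \emph{depth function} $u:\bd K\to[0,w_0]$ is $\eps$-Lipschitz in each chart. Moreover:
\begin{enumerate}
\item[(a)] If $\tilde\gamma$ is a $C^2$ curve in $E$, defined near $0$, and $\tilde\gamma(0)$ lies on the graph of $u$, then the vector $e=\tilde\gamma''(0)-\Gamma(\tilde\gamma(0),\tilde\gamma'(0))$ satisfies $e^z\ge-\eps|e^y|$.
\item[(b)] In each chart $u+\Lambda|y|^2$ is convex, and for every $v\in\RR^m$, in the sense of distributions,
\begin{equation}\label{eq:sub}
\partial_v^2u\ge\cA(y,u,Du;v).
\end{equation}
\end{enumerate}
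\end{lemma}

\begin{proof}
Let $x\in E\setminus T$ and let $\xi$ be a unit vector with $\xi^z\ge\eps/4$. By \eqref{eq:Gamma} there is $s_1>0$, independent of $x$, $\xi$ and $w_0$, such that the geodesic with initial data $(x,\xi)$ stays in the extended chart and satisfies $z(s)\ge\eps s/8$ on $[0,s_1]$. We require $w_0\le\eps s_1/8$. Then this segment ends in $T$ and hence lies in $E$.

Since $\exp_x\xi=x+\xi+O(|\xi|^2)$, Brouwer's theorem shows that every $x'$ near $x$ equals $\exp_x\xi$ for some $\xi=x'-x+O(|x'-x|^2)$. So $E$ contains all points of the cone $x+\{\xi^z\ge\eps|\xi^y|\}$ that are close to $x$. As $E$ is closed, we can continue along each ray, and $E$ contains the whole part of the cone in the chart. This proves the first assertion.

(a) The geodesic $\gamma$ with the same initial data as $\tilde\gamma$ satisfies $\gamma(s)=\tilde\gamma(s)-\frac12s^2e+o(s^2)$. If $e^z<-\eps|e^y|$, then $\gamma(s)$ and $\gamma(-s)$ lie strictly above the graph for some small $s$. Lower the initial point of $\gamma$ slightly. The resulting geodesic has both ends in $E$ and its midpoint outside $E$, which is impossible.

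(b) Let $\psi\in C^2$ touch $u$ from above at $y_0$, so that $|D\psi(y_0)|\le\eps$. Apply (a) to $\tilde\gamma=(y,\psi(y))$, where $y(0)=y_0$, $y'(0)=v$, and $y''(0)$ is chosen so that $e^y=0$. This gives
\[
D^2\psi(y_0)(v,v)\ge\cA(y_0,u(y_0),D\psi(y_0);v)\ge-2\Lambda|v|^2 .
\]
A continuous function is convex if every $C^2$ function touching it from above has a positive semidefinite Hessian at the point of contact \cite{ALL,Obe}. Hence $u+\Lambda|y|^2$ is convex. By Alexandrov's theorem $u$ has a second-order expansion at almost every $y_0$. Testing with this expansion plus $\delta|y-y_0|^2$ and letting $\delta\to0$ gives \eqref{eq:sub} almost everywhere. The singular part of the measure $\partial^2_vu$ is non-negative, so \eqref{eq:sub} follows.
\end{proof}

For a finite set $X\subset K$ let $u_X$ be the depth function of $[X\cup T]$. It decreases when points are added. For $r\le r_0$, say that $X$ is \emph{$r$-dense at $y$} if it meets each of the $2^m$ boxes
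\[
\{\tilde y:\ r<\pm(\tilde y_i-y_i)<2r,\ i=1,\ldots,m\}\times[0,r^2].
\]
If one point is chosen in each box, the Euclidean convex hull of their projections contains $B(y,r)$. The convexity of $u_X+\Lambda|\cdot-y|^2$ therefore gives
\begin{equation}\label{eq:depth}
u_X\le(1+4m\Lambda)\,r^2\quad\text{on }B(y,r)\qquad\text{if $X$ is $r$-dense at $y$.}
\end{equation}

\subsection{A maximum principle for hulls}

Let $B=B(y_0,r)$ with $r\le r_0$. A continuous function $\psi:B\to(-\infty,w_0]$ is called a \emph{barrier} if every geodesic segment in $B\times[0,w_0]$ whose ends satisfy $z\ge\psi(y)$ satisfies this inequality throughout.

\begin{lemma}\label{lem:cut}
Let $\psi$ be a barrier with $\psi\le u_X$ on $\bd B$. Suppose that $z\ge\psi(y)$ for all $(y,z)\in X$ with $y\in B$. Then $\psi\le u_X$ on $B$.
\end{lemma}

\begin{proof}
Let $E=[X\cup T]$ and $O=\{(y,z)\in E:\ y\in B,\ z<\psi(y)\}$. The set $O$ has no point over $\bd B$, so it is relatively open in $E$. A geodesic in $K$ with ends in $E\setminus O$ stays in $E$. If it met $O$, the closure of a maximal subarc in $O$ would contradict the barrier property. Thus $E\setminus O$ is closed and convex. It contains $X\cup T$, so $O$ is empty.
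\end{proof}

We need two kinds of barriers. The second is the main geometric step of the paper.

\begin{lemma}\label{lem:barrier}
The following functions are barriers on $B$.
\begin{enumerate}
\item[(a)] Every $\psi\in C^2(B)$ with $\psi\le w_0$ such that $D^2\psi(y)(v,v)>\cA(y,z,D\psi(y);v)$ whenever $v\neq0$ and $0\le z<\psi(y)$.
\item[(b)] The function $u_\theta=(1-\theta)u+\theta g$, where $u$ is the depth function of a full set $E$, $0\le\theta\le1$, and $g(y)=-w-c_0|y-y_0|^2$ with $0<w\le w_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At a positive interior maximum of $\psi(y)-z$ along a non-constant geodesic we have $z'=D\psi\cdot y'$, and so $y'\ne0$. The second derivative there is $D^2\psi(y',y')-\cA(y,z,D\psi;y')>0$, a contradiction.

(b) Suppose that a geodesic segment $\gamma=(y,z)$ violates the barrier property. The functions $u_t$ decrease strictly in $t$, and $u_1<0$. Hence there is $t\in(\theta,1)$ such that $z\ge u_t(y)$ along $\gamma$, with equality at an interior time, say $0$. Both $u$ and $g$ are $\eps$-Lipschitz on $B$, so $|z'(0)|\le\eps|y'(0)|$. We may therefore rescale time so that $|y'(0)|=1$.

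Define $\zeta$ by $z=(1-t)\zeta+t\,g(y)$. Then $\zeta\ge u(y)$, with equality at time $0$. So $\tilde\gamma=(y,\zeta)$ lies in $E$ near that time, and $|\zeta'(0)|\le\eps$. From now on all quantities are evaluated at time $0$. We have
\[
|\zeta-z|=t\,|\zeta-g(y)|\le\eps t,\qquad|\zeta'-z'|=t\,|\zeta'-(g\circ y)'|\le2\eps t .
\]
Since $\gamma''=\Gamma(\gamma,\gamma')$, it follows from \eqref{eq:Gamma} that $|\gamma''-\Gamma(\tilde\gamma,\tilde\gamma')|\le3\Lambda\eps t$. The curves $\gamma$ and $\tilde\gamma$ have the same $y$-component, so Lemma \ref{lem:graph}(a) yields
\[
\zeta''\ge z''-6\Lambda\eps t .
\]
Also $|y''|\le2\Lambda$, and therefore $(g\circ y)''\ge-2c_0-2\Lambda\eps$. Consequently
\[
z''=(1-t)\zeta''+t\,(g\circ y)''\ge(1-t)z''-t\,(2c_0+8\Lambda\eps).
\]
As $t>0$, this says that $z''\ge-2c_0-8\Lambda\eps$. On the other hand \eqref{eq:Gamma} gives $z''\le-4c_0+2\Lambda\eps$. These bounds are incompatible, because $10\Lambda\eps=c_0$.
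\end{proof}

\begin{proposition}\label{prop:decay}
Let $X,X'\subset K$ be finite sets which have the same points in $B(y_0,\ell)\times[0,w_0]$, where $\ell\le r_0$. Suppose that $u_X,u_{X'}\le w$ on $B(y_0,\ell)$, where $0<w\le w_0$. Then
\[
|u_X(y_0)-u_{X'}(y_0)|\le2w\cdot2^{-\ell/r},\qquad r=2\sqrt{w/c_0}.
\]
\end{proposition}

\begin{proof}
Consider a ball $B=B(y_1,r)\subset B(y_0,\ell)$ and let $\delta=\max_B|u_X-u_{X'}|\le w$. With $\theta=\delta/(4w)$, the function
\[
\psi=u_X-\theta\,\big(u_X+w+c_0|\cdot-y_1|^2\big)
\]
is a barrier on $B$ by Lemma \ref{lem:barrier}(b). On $\bd B$ we have $\psi\le u_X-\frac54\delta\le u_{X'}$. The points of $X'$ over $B$ satisfy $z\ge u_X(y)\ge\psi(y)$. Lemma \ref{lem:cut} gives
\[
u_{X'}(y_1)\ge\psi(y_1)\ge u_X(y_1)-\delta/2 .
\]
By symmetry, $|u_X-u_{X'}|$ at the centre of $B$ is at most half of its maximum over $B$. Iterating this $\lfloor\ell/r\rfloor$ times proves the claim.
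\end{proof}

\subsection{A normal approximation bound}

The bound used in \cite{BRT} involves the probability that a second-order difference is non-zero. We only know that these differences are small, so we need a version involving their moments, like the one for Poisson processes in \cite{LPS}. We derive it from Chatterjee's covariance identity \cite{Cha}, following \cite{LRP} and using a monotonicity argument of Shao and Zhang \cite{SZ}.

Let $f$ be a bounded measurable function of finite subsets of $K$, and write $D_xf(X)=f(X\cup\{x\})-f(X)$. Let $X=(X_1,\ldots,X_n)$ and let $X'$ be an independent copy. For $I\subset\{1,\ldots,n\}$, let $X^I$ arise from $X$ by replacing $X_i$ with $X_i'$ for $i\in I$. For $j\notin I$ put
\[
\Delta_j^I=f(X^I)-f(X^{I\cup\{j\}}),\qquad\Delta_j=\Delta_j^\emptyset,\qquad\lambda_I=\Big[2\binom n{|I|}(n-|I|)\Big]^{-1}.
\]
The identity \cite[Lemma 2.3]{Cha} states that for square-integrable $g(X)$,
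\begin{equation}\label{eq:cov}
\Cov(g(X),f(X))=\sum_{I,\,j\notin I}\lambda_I\,\EE\big[(g(X)-g(X^{\{j\}}))\,\Delta_j^I\big].
\end{equation}

\begin{lemma}\label{lem:normal}
Suppose that $\|D_xf(\cY)\|_4\le\omega(x)\le C_0$ and $\|D_xD_{x'}f(\cY)\|_4\le\omega(x,x')\le C_0$ whenever $\cY$ consists of at least $n-3$ independent points with law $\mu$ and finitely many fixed points. Suppose also that, for some $N>0$,
\[
\int\omega(x)\,\mu(\mathrm dx)\le\frac{C_0N}n,\qquad\int\omega(x,x')\,\mu(\mathrm dx')\le\frac{C_0\,\omega(x)}n .
\]
If $\Var f(X)>0$, then the standardization $W$ of $f(X)$ satisfies $d_{\Kol}(W,Z)\le C\sqrt N/\Var f(X)$, where $C$ depends only on $C_0$.
\end{lemma}

\begin{proof}
Let $\Theta_1=\sum\lambda_I\Delta_j\Delta_j^I$ and $\Theta_2=\sum\lambda_I\Delta_j|\Delta_j^I|$, with sums as in \eqref{eq:cov}. We first show that
\begin{equation}\label{eq:stein}
d_{\Kol}(W,Z)\le\frac{\sqrt{\Var\Theta_1}+4\sqrt{\Var\Theta_2}}{\Var f(X)} .
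\end{equation}
For this we may assume that $f(X)=W$. Fix $t$ and let $\psi$ be the bounded solution of Stein's equation $\psi'(s)-s\psi(s)=\mathbf 1\{s\le t\}-\PP(Z\le t)$. Then $|\psi'|\le1$, and $s\psi(s)$ is increasing and bounded by $1$ in absolute value \cite[Lemma 2.3]{CGS}. Thus $\chi(s)=s\psi(s)-\mathbf 1\{s\le t\}$ is increasing, $|\chi|\le2$, and the increments of $\chi$ dominate those of $\psi'$ in absolute value. It follows that
\[
|\psi(W)-\psi(W-\Delta_j)-\Delta_j\psi'(W)|\le\Delta_j\big(\chi(W)-\chi(W-\Delta_j)\big).
\]
Exchanging $X_j$ and $X_j'$ interchanges $W$ and $W-\Delta_j$ and reverses the signs of $\Delta_j$ and $\Delta_j^I$. Hence $\EE\Theta_2=0$, and \eqref{eq:cov} with $g=\psi\circ f$ gives
\[
|\EE W\psi(W)-\EE\psi'(W)\Theta_1|\le2\,\EE\chi(W)\Theta_2\le4\sqrt{\Var\Theta_2}.
\]
Since $\EE\Theta_1=1$ by \eqref{eq:cov}, we obtain \eqref{eq:stein}.

Now fix $I$, put $l=n-|I|$, and let $Y_j$ stand for $\Delta_j\Delta_j^I$ or for $\Delta_j|\Delta_j^I|$. Let $\delta_i$ denote the change caused by resampling the pair $(X_i,X_i')$, and let $P_i$ be the set of the four points with index $i$. The first-order bound gives $\EE(\delta_jY_j)^2\le CN/n$.

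For $i\ne j$, each of $\delta_i\Delta_j$ and $\delta_i\Delta_j^I$ is a signed sum of four terms $D_xD_{x'}f$ with $x\in P_i$ and $x'\in P_j$. Condition on $P_i$, $P_j$ and at most one further set $P_{j'}$. By the Cauchy--Schwarz inequality, the conditional $L^2$ norm of $\delta_iY_j$ is at most $C\sum_{x\in P_i,\,x'\in P_j}\omega(x,x')$. For distinct $i,j,j'$ we deduce that
\[
\EE(\delta_iY_j)^2\le CN/n^2,\qquad\EE|\delta_iY_j\,\delta_iY_{j'}|\le CN/n^3 .
\]
The Efron--Stein inequality now yields
\[
\Var\sum_{j\notin I}Y_j\le\sum_{i=1}^n\EE\Big(\sum_{j\notin I}\delta_iY_j\Big)^2\le C\Big(\frac{lN}n+\frac{nlN}{n^2}+\frac{nl^2N}{n^3}\Big)\le\frac{ClN}n .
\]
The weights $\lambda_I$ with a given $l$ sum to $1/(2l)$. So the standard deviations of $\Theta_1$ and $\Theta_2$ are at most $C\sum_{l=1}^nl^{-1}\sqrt{lN/n}\le C\sqrt N$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We use the notation
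\[
h=n^{-1/q},\qquad N=h^{-m},\qquad f(X)=h^{-(d+1)}\,\Phi([X\cup T]).
\]
We may assume that $\phi$ is continuous on $\{0\le z\le w_0\}$, and there we take densities with respect to $S\otimes\mathrm dz$. By Lemma \ref{lem:fill}, $T\subset K_n$ outside an event of probability at most $Ce^{-cn}$. Off this event,
\begin{equation}\label{eq:Vn}
V_n=\Phi(K)-h^{d+1}f(X_1,\ldots,X_n)=\int_{\bd K}\int_0^{u(y)}\phi(y,z)\dint z\,S(\mathrm dy),\qquad u=u_{\{X_1,\ldots,X_n\}}.
\end{equation}
Both sides are bounded, so their means and variances differ by exponentially small amounts. It therefore suffices to prove our results with \eqref{eq:Vn} as the definition of $V_n$.

\subsection{Bounds for the difference operators}

Let $\operatorname{dist}$ be a metric on $\bd K$ comparable to the coordinate distances.

\begin{lemma}\label{lem:moments}
Let $\cY$ consist of at least $n/2$ independent points with law $\mu$ and finitely many fixed points. Then, for large $n$ and all $y\in\bd K$, $t\ge0$, $p\geq1$ and $x=(y_x,z_x)\in K\setminus T$,
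\begin{gather}
\PP\Big(\max_{B(y,h)}u_\cY>th^2\Big)\le Ce^{-c\sqrt t},\label{eq:tail}\\
\big\|u_\cY(y)-u_{\cY\cup\{x\}}(y)\big\|_p\le Ch^2\exp\Big(-c\sqrt{\operatorname{dist}(y,y_x)/h}-c\sqrt{z_x}/h\Big).\label{eq:infl}
\end{gather}
The constants do not depend on the fixed points.
\end{lemma}

\begin{proof}
Each box in the definition of $r$-density has $\mu$-measure at least $cr^q$. So $\cY$ fails to be $r$-dense at $y$ with probability at most $C\exp(-c(r/h)^q)$. Now \eqref{eq:tail} follows from \eqref{eq:depth}, since it is trivial for bounded $t$ and for $th^2\ge w_0$.

The difference in \eqref{eq:infl} lies between $0$ and $u_\cY(y)$, and $\|u_\cY(y)\|_{2p}\le Ch^2$ by \eqref{eq:tail}. It vanishes unless $u_\cY(y_x)>z_x$. By \eqref{eq:tail} and the Cauchy--Schwarz inequality, its $L^p$ norm is at most $Ch^2\exp(-c\sqrt{z_x}/h)$.

Next suppose that $t=\operatorname{dist}(y,y_x)/h\ge1$. Choose $\ell=cth\le r_0$ such that $y_x\notin B(y,\ell)$, and let $w=\min\{th^2,w_0\}$. By \eqref{eq:tail}, we have $u_\cY\le w$ on $B(y,\ell)$ outside an event of probability at most $Ct^me^{-c\sqrt t}$. In that case Proposition \ref{prop:decay} bounds the difference by $2th^2e^{-c\sqrt t}$. So its $L^p$ norm is also at most $Ch^2e^{-c\sqrt t}$, and this is trivially true for $t<1$. The geometric mean of the two bounds gives \eqref{eq:infl}.
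\end{proof}

Let $\omega(x)=C\exp(-c\sqrt{z_x}/h)$ for $x\notin T$, and $\omega=0$ on $T$. For suitable constants,
\begin{equation}\label{eq:D}
\|D_xf(\cY)\|_p\le\omega(x),\qquad
\|D_xD_{x'}f(\cY)\|_p\le\omega(x,x'):=\omega(x)\,\omega(x')\,e^{-c\sqrt{\operatorname{dist}(y_x,y_{x'})/h}} .
\end{equation}
The first bound follows by integrating \eqref{eq:infl} over $y$. For the second, apply $D_xD_{x'}$ to the inner integral in \eqref{eq:Vn}. The result is a difference of two first-order differences in $x$, and also of two first-order differences in $x'$. Its norm is therefore at most a constant times the geometric mean of the bounds \eqref{eq:infl} for $x$ and for $x'$. Integration over $y$ and the triangle inequality for $\operatorname{dist}$ give the claim.

In both models,
\begin{equation}\label{eq:omega}
\int\omega\dint\mu\le Ch^{q-m}=\frac{CN}n,\qquad\int\omega(x,x')\,\mu(\mathrm dx')\le Ch^q\omega(x)=\frac{C\omega(x)}n .
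\end{equation}

\subsection{The scaling limit}\label{sec:limit}

We first collect some facts about $U_\eta$. A continuous function is $k$-convex if and only if $\partial_v^2U\ge-k(v)$ for all $v$ in the sense of distributions. This property is local. It is preserved by convex combinations, by mollification and by locally bounded suprema.

Choose $c_0,\Lambda$ with $4c_0|v|^2\le k(v)\le\Lambda|v|^2$. Then $U+\Lambda|y|^2$ is convex for every $k$-convex $U$, so \eqref{eq:depth} holds for $U_\eta$. If the projection of $\eta$ has convex hull $\RR^m$, then $U_\eta$ is finite, $k$-convex and non-negative. Proposition \ref{prop:decay} holds as well. In its proof one replaces Lemma \ref{lem:cut} by the remark that, for $\delta>0$, the function equal to $\max\{\psi,U_{\eta'}\}$ on $B$ and to $U_{\eta'}$ elsewhere is $k$-convex.

Hence \eqref{eq:tail} and \eqref{eq:infl} hold with $h=1$ for a Poisson process with finitely many fixed points added. In particular $a(k)$ and $b(k)$ are finite, and by the Borel--Cantelli lemma $U_\eta(y)=o(|y|^2)$ almost surely as $|y|\to\infty$.

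The map $(y,z)\mapsto(ry,r^2z)$ preserves $k$-convexity and scales $\mathrm dy\otimes\nu$ by $r^q$. So if $\eta$ has intensity $\varsigma\,\mathrm dy\otimes\nu$ for a constant $\varsigma$, then
\begin{equation}\label{eq:intensity}
\EE U_\eta(0)=a(k)\,\varsigma^{-\frac2q},\qquad
\varsigma\int_0^1\!\!\int\EE[\cD_z(\eta)\cD_z(\eta^s)]\,\nu(\mathrm dz)\dint s=b(k)\,\varsigma^{-\frac{d+3}q}.
\end{equation}
For an invertible linear map $L$, the function $U\circ L$ is $(k\circ L)$-convex exactly when $U$ is $k$-convex. Together with \eqref{eq:intensity} this gives
\begin{equation}\label{eq:linear}
a(k\circ L)=|\det L|^{\frac2q}\,a(k),\qquad b(k\circ L)=|\det L|^{\frac{d+3-q}q}\,b(k).
\end{equation}
Changing the function $z$ multiplies $k_y$ and $\mathrm dz$ by a common factor $\lambda(y)>0$, and $\lambda k=k\circ\sqrt\lambda\,\mathrm{Id}$. Thus \eqref{eq:linear} shows that the integrals in Theorem \ref{thm:main} do not depend on the choice of $z$, of $S$, or of the linear identifications.

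Fix a point of $\bd K$. After an affine change of the chart, which only affects constants, this point is the origin and $S$ has density $1$ there. Write $k=k_0$.

\begin{lemma}\label{lem:limit}
Let $X_h\subset K$ be finite sets whose images under $(y,z)\mapsto(y/h,z/h^2)$ converge vaguely, as $h\to0$, to a locally finite set $\eta$. Suppose that the projection of $\eta$ has convex hull $\RR^m$ and that $U_\eta(y)=o(|y|^2)$. Then $u_h(y):=h^{-2}u_{X_h}(hy)$ converges to $U_\eta(y)$ locally uniformly.
\end{lemma}

\begin{proof}
The functions $u_h$ are non-negative, and $u_h+\Lambda|y|^2$ is convex. By the assumption on the projection they are locally uniformly bounded, and hence locally uniformly Lipschitz. By \eqref{eq:sub},
\[
\partial_v^2u_h\ge\cA(hy,h^2u_h,hDu_h;v),
\]
and the right side tends to $-k(v)$ locally uniformly. Every subsequential limit is therefore $k$-convex and lies below the points of $\eta$. So it is at most $U_\eta$.

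For the converse, fix $\theta\in(0,1)$. The function $(1-\theta)U_\eta-\theta(1+c_0|y|^2)$ is smaller than $U_\eta$ and is negative on the boundary of every sufficiently large ball $B(0,r)$. A sufficiently fine mollification $\psi$ has the same two properties on $B(0,r)$, and
\[
D^2\psi(v,v)\ge-k(v)+2\theta c_0|v|^2 .
\]
For small $h$, the function $h^2\psi(\cdot/h)$ is thus a barrier on $B(0,hr)$ by Lemma \ref{lem:barrier}(a). The compact set $\{|y|\le r,\ 0\le z\le\psi(y)\}$ misses $\eta$, and hence misses the rescaled $X_h$ for small $h$. Lemma \ref{lem:cut} gives $u_h\ge\psi$ on $B(0,r)$. Now refine the mollification and let $\theta\to0$.
\end{proof}

\subsection{Expectation and variance}

Near $y\in\bd K$ the rescaled sample converges in distribution to a Poisson process $\eta_y$ with intensity $\varsigma(y)$ times $\mathrm dy\otimes\nu$. In what follows, functionals of $\eta_y$ are formed with $k=k_y$. By Skorokhod's representation and Lemma \ref{lem:limit}, $h^{-2}u(y)$ converges in distribution to $U_{\eta_y}(0)$. By \eqref{eq:tail} the means converge and are bounded uniformly in $y$. Now \eqref{eq:Vn} and \eqref{eq:intensity} give \eqref{eq:mean}.

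We turn to the variance. Let $\cY=\{X_2,\ldots,X_n\}$, and let $\cY^s$ arise from $\cY$ by resampling $\lfloor sn\rfloor$ of its points. By symmetry, \eqref{eq:cov} with $g=f$ reads
\begin{equation}\label{eq:varformula}
\frac{\Var f(X)}N=\frac nN\int_0^1\Big(\EE\big[D_{X_1}f(\cY)\,D_{X_1}f(\cY^s)\big]-\EE\big[D_{X_1}f(\cY)\,D_{X_1'}f(\cY^s)\big]\Big)\dint s .
\end{equation}
The pair $(\cY,\cY^s)$, rescaled at $y$, converges in distribution to $(\eta_y,\eta_y^s)$. The limits at two distinct boundary points are independent.

Let $x=(y,h^2z)$ with $z$ fixed. By \eqref{eq:infl}, the contribution to $D_xf$ from outside $B(y,rh)$ tends to zero in $L^p$ as $r\to\infty$, uniformly in $n$. Inside this ball we apply Lemma \ref{lem:limit}, with and without the point $x$. It follows that
\[
\big(D_xf(\cY),D_xf(\cY^s)\big)\overset{d}{\longrightarrow}\phi(y)\,\big(\cD_z(\eta_y),\cD_z(\eta_y^s)\big).
\]
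By \eqref{eq:D} the second moments converge as well and are dominated by $Ce^{-c\sqrt z}$. In the coordinates $x=(y,h^2z)$, the measure $\frac nN\mu$ equals $\varsigma(x)\,S(\mathrm dy)\,\nu(\mathrm dz)$. By dominated convergence and \eqref{eq:intensity}, the first term of \eqref{eq:varformula} tends to the integral in \eqref{eq:var}.

In the interior model the second term is $O(N/n)=o(1)$, by \eqref{eq:D} and \eqref{eq:omega}. In the inscribed model $N=n$, and by asymptotic independence the second term tends to $J^2$, where
\[
J=\int\phi(y)\,\EE\cD_0(\eta_y)\,\mu(\mathrm dy)=\lim_{n\to\infty}\EE D_{X_1}f(\cY).
\]
The last equality says that $\EE V_{n-1}-\EE V_n=(J+o(1))\,n^{-1-2/m}$. Summing over $n$ and comparing with \eqref{eq:mean}, we find $J=2A/m$. Since $\Var V_n=h^{d+3}\Var f(X)/N$, this proves \eqref{eq:var}.

\subsection{Positivity of the variance and normal approximation}

Fix $y$ and write $\eta=\eta_y$. Given their common part, $\eta$ and $\eta^s$ are independent and identically distributed. Hence
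\begin{equation}\label{eq:positive}
\EE[\cD_z(\eta)\cD_z(\eta^s)]=(\EE\cD_z(\eta))^2+\Var\EE[\cD_z(\eta)\mid\eta\cap\eta^s].
\end{equation}
With positive probability, $\eta$ has no point below the graph of the $k$-convex function $z+1-c_0|\cdot|^2$. Then $U_\eta(0)>z$, and so $\cD_z(\eta)>0$. Thus $a(k)$ and $b(k)$ are positive, which settles the interior model.

In the inscribed model, the first term of \eqref{eq:positive} contributes $\int\phi^2(\EE\cD_0(\eta_y))^2\dint\mu\ge J^2$ to the limit. By martingale convergence, the second term tends to $\Var\cD_0(\eta)$ as $s\to0$. It therefore suffices to show that $\cD_0(\eta)$ is not almost surely constant.

Let $\xi$ be independent of $\eta$ and consist of one uniform point in each cube of a grid of mesh $\delta$ that meets $B(0,2r)$. The law of $\eta\cup\xi$ is absolutely continuous with respect to that of $\eta$. If $\cD_0(\eta)$ were constant, we would thus have $\EE\cD_0(\eta\cup\xi)=\EE\cD_0(\eta)>0$. However, for small $\delta$, \eqref{eq:depth} and \eqref{eq:infl} give
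\[
\EE\cD_0(\eta\cup\xi)\le C\delta^2r^m+C\int_{|y|>r}e^{-c\sqrt{|y|}}\dint y .
\]
This is arbitrarily small if we choose first $r$ and then $\delta$. So the limit in \eqref{eq:var} is positive.

We now know that $\Var f(X)\ge cN$ for large $n$. By \eqref{eq:D} and \eqref{eq:omega}, Lemma \ref{lem:normal} applies. It bounds the Kolmogorov distance by $CN^{-1/2}=Cn^{-(d-1)/(2q)}$, which completes the proof of Theorem \ref{thm:main}.\qed

\section{Proofs of other results}

\subsection{Random convex hulls in Riemannian geometries}

\begin{proof}[Proof of Theorem \ref{thm:riem}]
Put $a_{d,q}=a(|\cdot|^2)$ and $b_{d,q}=b(|\cdot|^2)$. In Theorem \ref{thm:main}, let $S$ be the Riemannian surface measure. By \eqref{eq:linear} we may evaluate the integrands at a point $y$ with $z$ normalized so that $|\mathrm dz|=1$ at $y$. The densities are then the Riemannian ones. In orthonormal coordinates $k_y(v)=|Lv|^2$ with $|\det L|=\kappa(y)^{1/2}$, and \eqref{eq:linear} gives the stated formulas.
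\end{proof}

\subsection{The Finsler constants}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
Replacing $k(v)$ by $\min\{k(v),k(-v)\}$ changes neither $k$-convexity nor $\kappa(k)$, so let $k$ be even. By \eqref{eq:linear} we may assume that $Q=|\cdot|^2$ is a form of maximal determinant below $k$. Then $U^Q_\eta\le U^k_\eta$, which proves the inequality. If $k$ is quadratic, then $k=Q$ and equality holds.

Otherwise there is a unit vector $v_0$ with $k(v_0)>1$. Choose $\lambda\in(1,k(v_0))$, and write $v^\perp$ for the component of $v$ orthogonal to $v_0$. For large $C$ the form $\lambda(v\cdot v_0)^2-C|v^\perp|^2$ lies below $k$. A convex combination of it with $Q$ gives a positive definite form $Q'\le k$ with $Q'(v_0)>1$. The function $\psi=\frac12(Q'(v_0)-Q')$ is $k$-convex and vanishes at $\pm v_0$.

For every $\delta>0$, with positive probability $\eta$ has no point strictly below the graph of $\psi$, and has a point within $\delta$ of each of $(v_0,0)$ and $(-v_0,0)$. Let $\bar y$ be the midpoint of the projections of these two points. Then
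\[
U^k_\eta(\bar y)\ge\psi(\bar y)\ge\tfrac12Q'(v_0)-C\delta,\qquad U^Q_\eta(\bar y)\le\tfrac12+C\delta .
\]
So with positive probability $U^k_\eta>U^Q_\eta$ on an open set. By stationarity and Fubini's theorem, $a(k)>a(Q)$.
\end{proof}

\subsection{The curvature term}

\begin{proof}[Proof of Theorem \ref{thm:second}]
Let $z$ be the signed distance to $\bd K$, and use its gradient to define the collar. Take $S=\mu$, and choose the charts of $\bd K$ so that $\mu$ is Lebesgue measure in each of them. Let $\bar\Gamma$ denote the Christoffel symbols of $\bd K$. The metric has the form $\mathrm dz^2+g_z$, so for $|v|=1$,
\[
\cA(y,z,p;v)=-k_y(v)+p\cdot\bar\Gamma_y(v,v)+O(|z|+|p|^2).
\]
Fix a point of $\bd K$ as the origin and write $k=k_0$. Using the summation convention, with all coefficients taken at the origin, we get
\begin{equation}\label{eq:expansion}
\begin{gathered}
\cA(hy,h^2z,hp;v)=-k(v)+h\,\cB(y,p;v)+O\big(h^2(|y|^2+|z|+|p|^2)\big),\\
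\cB(y,p;v)=\big(-y^i\partial_ik_{jl}+p_i\bar\Gamma^i_{jl}\big)v^jv^l .
\end{gathered}
\end{equation}
The constant in the error term does not depend on the chosen point. We shall expand $\EE u_h(0)$ to first order, where $u_h(y)=h^{-2}u(hy)$.

\medskip\noindent
\emph{Step 1: Coupling.} Let $\eta$ be a Poisson process of unit intensity on $\RR^m$. Almost surely the origin lies in the interior of a simplex $\Sigma$ of the Delaunay triangulation of $\eta$ with respect to the Euclidean structure $k$. Let $P$ be the quadratic polynomial with $D^2P=-k$ that vanishes at the vertices of $\Sigma$. It is negative at all other points of $\eta$, so $U_\eta\ge P$. Since $U_\eta-P$ is convex and vanishes at the vertices, $U_\eta=P$ on $\Sigma$.

Let $\rho$ be the least positive integer such that $\{P\ge0\}\subset B(0,\rho)$ and $\eta$ is $2\rho$-dense at $0$. The ellipsoid $\{P>0\}$ contains the origin and no point of $\eta$. If it leaves $B(0,t)$, it contains one of a bounded number of fixed balls of radius $ct$. Hence $\PP(\rho>t)\le Ce^{-ct}$.

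The total variation distance between the binomial law with parameters $n,p$ and the Poisson law with mean $np$ is at most $p$. So we can couple the rescaled sample with $\eta$ in such a way that, outside an event of probability $O(n^{-1}(\log n)^{3m})$, they agree on $B(0,(\log n)^3)$ and $\rho\le(\log n)^2$. By \eqref{eq:tail} and H\"older's inequality, the exceptional event contributes $O(n^{-2/3})$ to $\EE u_h(0)$ and to $\EE U_\eta(0)$. This is $o(h)$ because $m\ge2$. From now on we work off this event.

\medskip\noindent
\emph{Step 2: Domination.} Let $W_h=(u_h-P)/h$ on $\Sigma$. By \eqref{eq:depth} and Lemma \ref{lem:graph}(b), we have $u_h\le C\rho^2$ and $|Du_h|\le C\rho$ on $B(0,\rho)$. So \eqref{eq:sub} and \eqref{eq:expansion} give, for $|v|=1$,
\begin{equation}\label{eq:Wh}
\partial_v^2W_h\ge\cB(y,Du_h;v)-Ch\rho^2\ge-C\rho\,k(v).
\end{equation}
Thus $W_h-C\rho P$ is convex. It vanishes at the vertices of $\Sigma$, so $W_h\le C\rho P$.

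If $C_1$ is large enough, then by \eqref{eq:expansion} the function $(1-C_1h\rho)P$ on $B(0,2\rho)$ is the rescaling of a barrier from Lemma \ref{lem:barrier}(a). It is non-positive at the sample points and on the boundary of the ball. By Lemma \ref{lem:cut} it lies below $u_h$. Altogether,
\begin{equation}\label{eq:domination}
|W_h|\le C\rho P\le C\rho^3\qquad\text{on }\Sigma .
\end{equation}

\medskip\noindent
\emph{Step 3: The limit of $W_h(0)$.} Fix $\eta$ and set $\beta(y;v)=\cB(y,DP(y);v)$. This is affine in $y$ and quadratic in $v$. Consider the class of continuous functions $W$ on $\inter\Sigma$ such that $\partial_v^2W\ge\beta(\cdot\,;v)$ for all $v$, and such that $W$ is bounded above by some multiple of $P$. We use the following fact: a convex function on $\inter\Sigma$ that is bounded above by a multiple of $P$ is non-positive, since its upper limits at the vertices are.

Choose $C_2$ with $|\beta|\le C_2k$ on $\Sigma$. The class contains $-C_2P$, and the fact just stated shows that all its members satisfy $W\le C_2P$. On each line, the differential inequality says that $W$ minus a fixed cubic polynomial is convex. So the supremum $W^\beta$ of the class belongs to the class. We claim that
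\begin{equation}\label{eq:Wlimit}
W_h(0)\to W^\beta(0),
\end{equation}
whatever the sample is outside $B(0,(\log n)^3)$.

By \eqref{eq:Wh} and \eqref{eq:domination}, the $W_h$ are locally uniformly Lipschitz on $\inter\Sigma$, and so $Du_h\to DP$ there. Every subsequential limit of $W_h$ is therefore in the class. This gives the upper bound in \eqref{eq:Wlimit}.

For the lower bound, let $\delta>0$. Mollify $W^\beta(\cdot/(1+t))$ and add $\delta(|y|^2-2\rho^2)$. If $t$ is small and the mollification is fine, we obtain a smooth function $\psi$ near $\Sigma$ which is negative at the vertices and satisfies
\[
D^2\psi(y)(v,v)>\beta(y;v)\quad(v\ne0),\qquad\psi(0)\ge W^\beta(0)-3\delta\rho^2 .
\]
We extend $\psi$ to $B(0,2\rho)$, keeping the strict inequality. First multiply it by a cut-off function equal to $1$ on an open neighbourhood $O$ of $\Sigma$. Write $\Sigma=\bigcap_{i=0}^m\{\ell_i\le0\}$ with affine functions $\ell_i$, and let $\chi=\sum_ie^{\lambda\ell_i}-(m+2)$. This function has a positive definite Hessian and is negative on $\Sigma$. For large $\lambda$ it is positive off $O$. Adding a large multiple of the convex $C^2$ function $\max\{\chi,0\}^3$ gives the required extension.

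For small $h$, by \eqref{eq:expansion}, $P+h\psi$ is the rescaling of a barrier from Lemma \ref{lem:barrier}(a). It is negative at all points of $\eta$ in $B(0,2\rho)$ and on the boundary of this ball. Lemma \ref{lem:cut} yields $W_h(0)\ge\psi(0)$, and \eqref{eq:Wlimit} follows.

By \eqref{eq:domination} and \eqref{eq:Wlimit}, the quotient $(\EE u_h(0)-\EE U_\eta(0))/h$ tends to $\EE W^\beta(0)$ and is bounded uniformly over $\bd K$. Since $\phi$ is smooth, replacing $\phi(y,z)$ by $\phi(y,0)$ in \eqref{eq:Vn} changes the mean by $O(h^4)$. Hence
\[
\EE V_n=Ah^2-A_1h^3+o(h^3),\qquad A_1=-\int_{\bd K}\phi\;\EE W^\beta(0)\dint\mu .
\]

\medskip\noindent
\emph{Step 4: The sign.} The process $-\eta$ has the same law as $\eta$. Its simplex is $-\Sigma$ and its polynomial is $P(-\,\cdot)$. Since $\cB$ is linear in $(y,p)$, reflection in the origin turns the problem of Step 3 for $-\eta$ into the same problem on $\Sigma$ with $-\beta$ in place of $\beta$. Therefore
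\[
2\,\EE W^\beta(0)=\EE\big[W^\beta(0)+W^{-\beta}(0)\big].
\]
The function $W^\beta+W^{-\beta}$ is convex and bounded above by a multiple of $P$. So it is non-positive, and $A_1\ge0$.

If this function vanishes at the interior point $0$, it vanishes identically. Then $\partial_v^2W^\beta=\beta(\cdot\,;v)$ for all $v$, so $\beta$ is a Hessian. Conversely, if $\beta$ is a Hessian, it is the Hessian of a cubic polynomial $W$ that vanishes at the vertices of $\Sigma$. Then $\pm W-C_2P$ is convex and hence non-positive on $\Sigma$. So $W^{\pm\beta}\ge\pm W$, and the sum vanishes.

Now $\beta=\beta_{jl}(y)v^jv^l$ is a Hessian exactly when $\partial_i\beta_{jl}$ is symmetric in $i$ and $j$. From \eqref{eq:expansion} and $D^2P=-k$ we get $\partial_i\beta_{jl}=-\partial_ik_{jl}-k_{ir}\bar\Gamma^r_{jl}$. Hence
\[
\partial_i\beta_{jl}-\partial_j\beta_{il}=\nabla_jk_{il}-\nabla_ik_{jl},
\]
where $\nabla$ is the Levi-Civita connection of $\bd K$. By the Codazzi equation, the right side is, up to sign, the normal component of $R(\partial_i,\partial_j)\partial_l$. Thus $\EE W^\beta(0)$ is zero at boundary points where all these components vanish, and negative elsewhere. By continuity of $R$, this proves the criterion for $A_1=0$.

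The criterion clearly holds in constant curvature. Conversely, every unit vector of $M$ is a normal of some small geodesic ball. If $A_1=0$ for all these balls, then $\langle R(v_2,v_1)v_1,v_3\rangle=0$ for all orthonormal $v_1,v_2,v_3$. So $R(\cdot,v_1)v_1$ is a multiple of the identity on $v_1^\perp$. Any two tangent planes with a common line then have the same sectional curvature, and hence so do all planes at a given point. As $d\ge3$, Schur's theorem shows that $M$ has constant curvature.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ALL} O.~Alvarez, J.-M.~Lasry and P.-L.~Lions, Convex viscosity solutions and state constraints, \emph{J. Math. Pures Appl.} 76 (1997).

\bibitem{ABW} R.~Assouline, F.~Besau and E.~M.~Werner, Illumination bodies in projective geometries, arXiv:2605.25122 (2026).

\bibitem{Bar} I.~B\'ar\'any, Random polytopes in smooth convex bodies, \emph{Mathematika} 39 (1992).

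\bibitem{Ber} M.~Berger, \emph{A Panoramic View of Riemannian Geometry}, Springer, 2003.

\bibitem{BLW} F.~Besau, M.~Ludwig and E.~M.~Werner, Weighted floating bodies and polytopal approximation, \emph{Trans. Amer. Math. Soc.} 370 (2018).

\bibitem{BRT} F.~Besau, D.~Rosen and C.~Th\"ale, Random inscribed polytopes in projective geometries, \emph{Math. Ann.} 381 (2021); arXiv:2005.10502.

\bibitem{BT} F.~Besau and C.~Th\"ale, Asymptotic normality for random polytopes in non-Euclidean geometries, \emph{Trans. Amer. Math. Soc.} 373 (2020).

\bibitem{BW} F.~Besau and E.~M.~Werner, The floating body in real space forms, \emph{J. Differential Geom.} 110 (2018).

\bibitem{CS} J.~Calder and C.~K.~Smart, The limit shape of convex hull peeling, \emph{Duke Math. J.} 169 (2020).

\bibitem{CSY} P.~Calka, T.~Schreiber and J.~E.~Yukich, Brownian limits, local limits and variance asymptotics for convex hulls in the ball, \emph{Ann. Probab.} 41 (2013).

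\bibitem{CY} P.~Calka and J.~E.~Yukich, Variance asymptotics for random polytopes in smooth convex bodies, \emph{Probab. Theory Related Fields} 158 (2014).

\bibitem{Cha} S.~Chatterjee, A new method of normal approximation, \emph{Ann. Probab.} 36 (2008).

\bibitem{CGS} L.~H.~Y.~Chen, L.~Goldstein and Q.-M.~Shao, \emph{Normal Approximation by Stein's Method}, Springer, 2011.

\bibitem{LRP} R.~Lachi\`eze-Rey and G.~Peccati, New Berry--Esseen bounds for functionals of binomial point processes, \emph{Ann. Appl. Probab.} 27 (2017).

\bibitem{LSY} R.~Lachi\`eze-Rey, M.~Schulte and J.~E.~Yukich, Normal approximation for stabilizing functionals, \emph{Ann. Appl. Probab.} 29 (2019).

\bibitem{LPS} G.~Last, G.~Peccati and M.~Schulte, Normal approximation on Poisson spaces: Mehler's formula, second order Poincar\'e inequalities and stabilization, \emph{Probab. Theory Related Fields} 165 (2016).

\bibitem{LP} A.~Lytchak and A.~Petrunin, About every convex set in any generic Riemannian manifold, \emph{J. Reine Angew. Math.} 782 (2022).

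\bibitem{Obe} A.~M.~Oberman, The convex envelope is the solution of a nonlinear obstacle problem, \emph{Proc. Amer. Math. Soc.} 135 (2007).

\bibitem{Rei02} M.~Reitzner, Random points on the boundary of smooth convex bodies, \emph{Trans. Amer. Math. Soc.} 354 (2002).

\bibitem{Rei03} M.~Reitzner, Random polytopes and the Efron--Stein jackknife inequality, \emph{Ann. Probab.} 31 (2003).

\bibitem{Rei05} M.~Reitzner, Central limit theorems for random polytopes, \emph{Probab. Theory Related Fields} 133 (2005).

\bibitem{RS} A.~R\'enyi and R.~Sulanke, \"Uber die konvexe H\"ulle von $n$ zuf\"allig gew\"ahlten Punkten I, II, \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} 2 (1963) and 3 (1964).

\bibitem{RVW} R.~M.~Richardson, V.~H.~Vu and L.~Wu, An inscribing model for random polytopes, \emph{Discrete Comput. Geom.} 39 (2008).

\bibitem{SW} C.~Sch\"utt and E.~M.~Werner, Polytopes with vertices chosen randomly from the boundary of a convex body, in: \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1807, Springer, 2003.

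\bibitem{SZ} Q.-M.~Shao and Z.-S.~Zhang, Berry--Esseen bounds of normal and nonnormal approximation for unbounded exchangeable pairs, \emph{Ann. Probab.} 47 (2019).

\bibitem{Tha} C.~Th\"ale, Central limit theorem for the volume of random polytopes with vertices on the boundary, \emph{Discrete Comput. Geom.} 59 (2018).

\bibitem{Vu} V.~H.~Vu, Central limit theorems for random polytopes in a smooth convex set, \emph{Adv. Math.} 207 (2006).

\end{thebibliography}

\end{document}
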